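\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,microtype,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand*{\A}{\mathcal A}
\newcommand*{\E}{\mathcal E}
\newcommand*{\G}{\mathcal G}
\newcommand*{\U}{\mathcal U}
\renewcommand*{\O}{\mathcal O}
\newcommand*{\C}{\mathbb C}
\newcommand*{\g}{\gamma}
\newcommand*{\inv}{^{-1}}
\newcommand*{\Cr}{C^*_{\mathrm r}}

\begin{document}

\title[Semi-abelian Fell bundles and a trace identity]
{Semi-abelian Fell bundles over inverse semigroups\\ and a trace identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

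\begin{abstract}
Buss and Exel proved that a saturated Fell bundle over an inverse semigroup
whose idempotent fibers are commutative consists of the sections of a Fell line
bundle over an \'etale groupoid. We give a short proof of this theorem, in its
full generality, starting from Gelfand's theorem for commutative C*-algebras.
The fibers of the line bundle are taken to be lines of scalar functions on the
given Fell bundle, and their algebraic structure is read off from one trace
identity. The isomorphism of the reduced C*-algebras follows quickly.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gelfand's theorem turns the elements of a commutative C*-algebra into functions
by evaluating characters on them. The work of Kumjian \cite{Kumjian} and Renault
\cite{Renault} provides coordinates of a similar kind for many noncommutative
algebras, with a twisted \'etale groupoid in place of the spectrum. Fell bundles
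over inverse semigroups, introduced by Sieben and developed by Exel
\cite{ExelCartan}, keep the algebraic data from which such coordinates are made
and dispense with the ambient C*-algebra.

A Fell bundle $\A=\{\A_s\}_{s\in S}$ is called \emph{semi-abelian} when $\A_e$ is
commutative for each idempotent $e$. Buss and Exel \cite[Theorem~3.36]{BE} proved
that if $\A$ is semi-abelian and saturated, then there are an \'etale groupoid
$\G$, open bisections $\O_s\subseteq\G$ and a Fell line bundle $L$ over $\G$ such
that $\A$ is isomorphic to $\{C_0(L|_{\O_s})\}_{s\in S}$. No countability is
assumed, and $\G$ need not be Hausdorff. Our purpose is to give a short proof of
this result, which appears below as Theorem~\ref{thm:main}.

The original proof embeds the fibers in $C^*(\A)$ and obtains an action of $S$
from Kumjian's theory of normalizers. It then defines $L$ as a quotient of a set
of triples, studied through the Rieffel correspondence. The sum, the norm, the
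product and the involution must each be shown to pass to the quotient, and the
topology comes from a non-Hausdorff version of a theorem of Fell and Doran on
Banach bundles. Buss and Meyer \cite[Section~6]{BM} later gave a treatment that
allows noncommutative coefficients. There, Hilbert bimodules are disintegrated
into upper semicontinuous fields over the bisections, and these fields are glued
together. For inclusions of C*-algebras there are related constructions by Exel
and Pitts \cite{EP}, who also take quotients, and by Bice, Clark, Lin and
McCormick \cite{BCLM}, who use ultrafilters.

We instead place all the fibers of $L$ inside one vector space, that of the
complex functions on $\A$. Each character $x$ of the idempotent part of $\A$ has a
natural extension to $\A$, and the value of $a\in\A_s$ at the germ $[s,x]$ will be
the function $c\mapsto x(ca)$. The proof rests on the identity
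\[
  x(ca)=x(cu)\,x(u^*a)=y(ac)\qquad(a\in\A_s,\ c\in\A),
\]
in which $u\in\A_s$ satisfies $x(u^*u)=1$ and $y=x(u^*\cdot u)$. The first
equality says that the fibers of $L$ are lines. The second says that the extended
characters behave like a trace. It shows that the action $x\mapsto y$, the
product on $L$ and the involution on $L$ do not depend on any choices. We thus
need no Hilbert modules, no general Banach bundles, no faithful representation
of $\A$, and no quotient other than the groupoid of germs.

Several of the ingredients have a history. The description of a twist by linear
functionals goes back to Kumjian \cite{Kumjian} and was developed by Donsig and
Pitts \cite{DP} and by Pitts \cite{Pitts}, in each case inside a given C*-algebra
and for Hausdorff groupoids. The extended characters are the commutative case of
Exel's extended pure states \cite[Section~7]{ExelCartan}, which were later
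assembled into a weak conditional expectation in \cite{BEM}. In \cite{BE} they
enter only after $L$ has been built, in the study of reduced algebras. Our
identity combines pointwise forms of the relation $ab^*c=cb^*a$ of
\cite[Lemma~3.16]{BE} and of the equivariance $P(n^*bn)=n^*P(b)n$ familiar for the
expectation onto a Cartan subalgebra. The contribution of this note is to prove
the identity first, directly from the axioms, and to derive the theorem from it.
The concluding partition of unity argument, and the comparison of GNS
representations in Section~\ref{sec:reduced}, follow \cite{BE}.

\section{Preliminaries}

\subsection{Fell bundles over inverse semigroups}

Let $S$ be an inverse semigroup and $E$ its set of idempotents. The natural order
of $S$, given by $s\le t$ if $s=ts^*s$, is compatible with products and inverses.
For $e\in E$ we have $es,se\le s$, and $e\le s$ is equivalent to each of $se=e$
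and $es=e$.

\begin{definition}[\cite{ExelCartan}]
A \emph{Fell bundle} over $S$ is a disjoint union $\A$ of Banach spaces $\A_s$,
$s\in S$, with an associative product made of bilinear maps
$\A_s\times\A_t\to\A_{st}$, conjugate linear maps $*\colon\A_s\to\A_{s^*}$, and
linear isometries $j_{t,s}\colon\A_s\to\A_t$ for $s\le t$, subject to the
following conditions.
\begin{enumerate}
\item[(i)] $a^{**}=a$, $(ab)^*=b^*a^*$, $\|a^*\|=\|a\|$ and $\|ab\|\le\|a\|\|b\|$.
\item[(ii)] For $a\in\A_s$, the element $a^*a$ of the C*-algebra $\A_{s^*s}$ is
positive of norm $\|a\|^2$.
\item[(iii)] $j_{t,s}j_{s,r}=j_{t,r}$, $j_{t,s}(a)^*=j_{t^*,s^*}(a^*)$ and
$j_{t,s}(a)j_{t',s'}(b)=j_{tt',ss'}(ab)$.
\end{enumerate}
It is \emph{saturated} if $\A_s\A_t$ always spans a dense subspace of $\A_{st}$,
and \emph{semi-abelian} if $\A_e$ is commutative for all $e\in E$.
\end{definition}

Being an idempotent isometry, $j_{s,s}$ is the identity. For the rest of the paper
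$\A$ is saturated and semi-abelian, and $\E$ is the union of the fibers $\A_e$ with
$e\in E$.

A \emph{character} of $\E$ is a nonzero multiplicative map $x\colon\E\to\C$ that is
linear on the fibers and satisfies $x\circ j_{e',e}=x$ on $\A_e$ for $e\le e'$ in
$E$. It preserves the involution, since each $\A_e$ is a C*-algebra. Let $X$ be the
set of characters, with the topology of pointwise convergence on $\E$. By the
universal property that defines $C^*(\E)$, this is the character space of
$C^*(\E)$; in particular it is locally compact and Hausdorff. The open sets
\[
  \U_e=\{x\in X: x(\A_e)\ne\{0\}\}\qquad(e\in E)
\]
cover $X$ and satisfy $\U_{ee'}=\U_e\cap\U_{e'}$. The next fact is known
\cite[Section~4]{ExelCartan}, but a direct proof is brief.

\begin{lemma}\label{lem:gelfand}
Sending $f\in\A_e$ to the function $x\mapsto x(f)$ identifies $\A_e$ with
$C_0(\U_e)$. Any two elements of $\E$ commute.
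\end{lemma}

\begin{proof}
Let $\chi$ be a character of $\A_e$, and choose $h\in\A_e$ with $\chi(h)\neq0$. Use
the maps $j$ to regard $hf$ and $fh$ as elements of $\A_e$, for every $f\in\E$. An
extension of $\chi$ to a character of $\E$ must be given by
$x(f)=\chi(hf)/\chi(h)$. This formula does define one, since
$\chi(hf)\chi(h)=\chi(hfh)=\chi(h)\chi(fh)$ and hence
\[
  x(f)x(g)=\chi(hf)\chi(gh)/\chi(h)^2=\chi(hfgh)/\chi(h)^2=x(fg).
\]
The formula is continuous in $\chi$. So restriction is a homeomorphism from $\U_e$
onto the spectrum of $\A_e$, and Gelfand's theorem gives the first assertion. For
$f,g\in\E$, the products $fg$ and $gf$ lie in the same fiber and define the same
function on $X$, so they are equal.
\end{proof}

\subsection{Groupoids of germs and Fell line bundles}\label{sec:germs}

An \emph{action} of $S$ on $X$ with domains $\U_e$ is a family of homeomorphisms
$\theta_s\colon\U_{s^*s}\to\U_{ss^*}$ with $\theta_s\theta_t=\theta_{st}$ as partial
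maps. Its \emph{groupoid of germs} $\G$ consists of the classes $[s,x]$,
$x\in\U_{s^*s}$, where $[s,x]=[t,x]$ if $se=te$ for some $e\in E$ with $x\in\U_e$.
The operations are
\[
  [s,\theta_t(x)]\,[t,x]=[st,x],\qquad [s,x]\inv=[s^*,\theta_s(x)].
\]
We use the following standard facts \cite[Section~4 and Proposition~7.4]{ExelComb}.
The groupoid $\G$ is \'etale, and its unit space is identified with $X$ through
$x=[e,x]$. The sets $\O_s=\{[s,x]:x\in\U_{s^*s}\}$ are open bisections with
$\O_s\O_t=\O_{st}$ and $\O_s\inv=\O_{s^*}$, and $[s,x]\mapsto x$ is a homeomorphism
from $\O_s$ onto $\U_{s^*s}$.

A \emph{Fell line bundle} over $\G$ is a locally trivial complex line bundle $L$
with a continuous norm, a continuous associative bilinear product
$L_\g\times L_\eta\to L_{\g\eta}$, and a continuous conjugate linear involution
$L_\g\to L_{\g\inv}$, such that
\[
  (vw)^*=w^*v^*,\quad |vw|\le|v||w|,\quad |v^*|=|v|,\quad |v^*v|=|v|^2,\quad v^*v\ge0.
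\]
Its unit vectors form the corresponding twist $\Sigma$ over $\G$.

We shall topologize $L$ by transition functions. Suppose that we are given lines
$L_\g$, an open cover $\{V_i\}$ of $\G$, and nowhere zero sections $\sigma_i$ over
$V_i$ whose ratios are continuous on overlaps. Then the charts
$(\g,\lambda)\mapsto\lambda\sigma_i(\g)$ make the disjoint union of the $L_\g$ a
locally trivial line bundle, and a local section is continuous exactly when its
ratios to the $\sigma_i$ are. This requires no separation property of $\G$.

\section{From semi-abelian Fell bundles to Fell line bundles}

\subsection{The trace identity and the canonical action}

Let us call $s\in S$ \emph{trivial at} $x\in X$ if $x\in\U_e$ for some idempotent
$e\le s$.

\begin{lemma}\label{lem:extend}
Each $x\in X$ has a unique extension $x\colon\A\to\C$ such that
\begin{enumerate}
\item[\textup{(i)}] $x(af)=x(a)x(f)$ for all $a\in\A$ and $f\in\E$;
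\item[\textup{(ii)}] $x$ vanishes on $\A_s$ unless $s$ is trivial at $x$.
\end{enumerate}
The extension is linear on the fibers and satisfies $x(a^*)=\overline{x(a)}$. Hence
also $x(fa)=x(f)x(a)$.
\end{lemma}

\begin{proof}
Let $H_s$ be the set of those $h$ with $x(h)=1$ that lie in $\A_e$ for some
idempotent $e\le s$. It is nonempty exactly when $s$ is trivial at $x$. For
$a\in\A_s$ and $h,k\in H_s$, the elements $ah$ and $ka$ lie in $\E$, and
\[
  x(ah)=x(kah)=x(ka).
\]
We define $x(a)$ to be this common value, and to be $0$ if $H_s$ is empty.
Conditions (i) and (ii) leave no other choice. This extends the given character,
is linear on the fibers, and preserves the involution because $H_{s^*}=H_s^*$.

To prove (i), let $a\in\A_s$ and $f\in\A_e$. An idempotent lies below $se$ exactly
when it lies below both $s$ and $e$. So $se$ is trivial at $x$ exactly when $s$ is
trivial at $x$ and $x\in\U_e$. If this fails, both sides of (i) vanish. If it
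holds, take $k\in H_{se}\subseteq H_s$; then $x(af)=x(kaf)=x(ka)x(f)=x(a)x(f)$.
\end{proof}

From now on every point of $X$ is extended to $\A$ in this way. We say that
$u\in\A_s$ is \emph{normalized at} $x$ if $x(u^*u)=1$. Such a $u$ exists whenever
$x\in\U_{s^*s}$. Indeed, by saturation the sesquilinear form $x(a^*b)$ on $\A_s$ is
nonzero, so by polarization $x(a^*a)>0$ for some $a$, which we may rescale.

\begin{lemma}\label{lem:key}
Let $u\in\A_s$ be normalized at $x$. Then $y(c)=x(u^*cu)$, $c\in\A$, is the
extension of a point of $\U_{ss^*}$ that does not depend on $u$. For all
$a\in\A_s$ and $c\in\A$,
\begin{equation}\label{eq:trace}
  x(ca)=x(cu)\,x(u^*a)=y(ac).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:extend}(i), appending a factor $u^*u$ to the argument of $x$ does
not change its value. Since $au^*$ and $uu^*$ commute,
\[
  x(ca)=x\bigl(c(au^*)(uu^*)u\bigr)=x\bigl(c(uu^*)(au^*)u\bigr)=x(cu)\,x(u^*a).
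\]
The last term equals $x\bigl((u^*a)(cu)\bigr)=y(ac)$, which proves
\eqref{eq:trace}. Likewise, every $f\in\E$ commutes with $uu^*$, so
\[
  y(cf)=x(u^*cfuu^*u)=x(u^*cu\,u^*fu)=y(c)\,y(f).
\]
Moreover $y$ is linear on the fibers, $y|_\E$ respects the maps $j$, and
$y(uu^*)=1$. Thus $y|_\E$ is a point of $\U_{ss^*}$, and $y$ satisfies
Lemma~\ref{lem:extend}(i). Since $y(uhu^*)=x(h)$ for $h\in\E$, we also have
\begin{equation}\label{eq:domains}
  x\in\U_e\quad\Longrightarrow\quad y|_\E\in\U_{ses^*}.
\end{equation}
If $y$ does not vanish on $\A_t$, then $x$ does not vanish on $\A_{s^*ts}$, so
$x\in\U_e$ for some idempotent $e\le s^*ts$. Then $ses^*\le t$, and
\eqref{eq:domains} shows that $t$ is trivial at $y|_\E$. So $y$ satisfies
Lemma~\ref{lem:extend}(ii) as well, and is the extension of $y|_\E$.

Finally, two applications of \eqref{eq:trace} give
\begin{equation}\label{eq:theta}
  x(a^*ca)=y(aa^*c)=y(aa^*)\,y(c)=x(a^*a)\,y(c)\qquad(a\in\A_s,\ c\in\A).
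\end{equation}
Hence any other $a\in\A_s$ normalized at $x$ yields the same $y$.
\end{proof}

We write $\theta_s(x)$ for this point $y$.

\begin{proposition}\label{prop:action}
The maps $\theta_s\colon\U_{s^*s}\to\U_{ss^*}$ form an action of $S$ on $X$.
\end{proposition}

\begin{proof}
By \eqref{eq:theta}, $\theta_s(x)(f)=x(a^*fa)/x(a^*a)$ for $f\in\E$ and $a\in\A_s$
wherever the denominator is nonzero. So $\theta_s$ is continuous, and $\theta_e$ is
the identity of $\U_e$ for $e\in E$.

Let $u\in\A_t$ be normalized at $x$, and let $y=\theta_t(x)$. If $y\in\U_{s^*s}$,
choose $u'\in\A_s$ normalized at $y$. Then $u'u\in\A_{st}$ is normalized at $x$, so
$\theta_{st}(x)$ is defined and equals $\theta_s(y)$. Conversely, if
$x\in\U_{t^*s^*st}$, then $x\in\U_{t^*t}$, and \eqref{eq:domains} gives
$\theta_t(x)\in\U_{tt^*s^*stt^*}\subseteq\U_{s^*s}$. Therefore
$\theta_s\theta_t=\theta_{st}$. In particular $\theta_{s^*}$ is a continuous inverse
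for $\theta_s$.
\end{proof}

\subsection{The line bundle}

Let $\G$ be the groupoid of germs of $\theta$. For $\g=[s,x]$ and $a\in\A_s$, we
define a complex function $\hat a(\g)$ on $\A$ by
\[
  \hat a(\g)(c)=x(ca),\qquad\text{and we put}\qquad
  L_\g=\{\hat a(\g):a\in\A_s\}.
\]
The map $a\mapsto\hat a(\g)$ is linear. If $u\in\A_s$ is normalized at $x$, then
$\hat u(\g)(u^*)=1$, and $\hat a(\g)=x(u^*a)\,\hat u(\g)$ by \eqref{eq:trace}. So
$L_\g$ is a line. Furthermore, Lemma~\ref{lem:extend}(i) gives
\begin{equation}\label{eq:module}
  \widehat{af}(\g)=x(f)\,\hat a(\g)\qquad(f\in\A_e,\ x\in\U_e).
\end{equation}
Taking $x(f)=1$, we see that $s$ and $se$ determine the same line. Thus $L_\g$
depends only on the germ $\g$. Let $L$ be the disjoint union of these lines, so
that each $a\in\A_s$ defines a section $\hat a$ of $L$ over $\O_s$.

\begin{proposition}\label{prop:line}
There is a Fell line bundle structure on $L$ for which the sections $\hat a$ are
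continuous and
\begin{equation}\label{eq:operations}
  \hat a(\g)\,\hat b(\eta)=\widehat{ab}(\g\eta),\qquad
  \hat a(\g)^*=\widehat{a^*}(\g\inv),\qquad
  |\hat a([s,x])|^2=x(a^*a)
\end{equation}
whenever the left-hand sides are defined.
\end{proposition}

\begin{proof}
\emph{The operations.} Let $a\in\A_s$, $b\in\A_t$, $\eta=[t,x]$ and $\g=[s,y]$, where
$y=\theta_t(x)$. Put $v=\hat a(\g)$ and $w=\hat b(\eta)$. By \eqref{eq:trace} we have
$x(cab)=y(bca)$, that is,
\[
  \widehat{ab}(\g\eta)(c)=w(ca)=v(bc).
\]
The middle term involves $b$ only through $w$, and the last term involves $a$ only
through $v$. So $vw=\widehat{ab}(\g\eta)$ is well defined, and it is bilinear.
Similarly
\[
  \widehat{b^*}(\eta\inv)(c)=y(cb^*)=\overline{y(bc^*)}=\overline{x(c^*b)}
  =\overline{w(c^*)},
\]
so $w^*=\widehat{b^*}(\eta\inv)$ is well defined and conjugate linear in $w$.
Associativity and the rules $w^{**}=w$ and $(vw)^*=w^*v^*$ are inherited from $\A$.

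\emph{The norm.} At a unit $x=[e,x]$, the function $\hat f(x)$, for $f\in\A_e$, is
$x(f)$ times the function $c\mapsto x(c)$. So $\hat f(x)\mapsto x(f)$ identifies
$L_x$ with $\C$ as a $*$-algebra. Under this identification $w^*w=x(b^*b)\ge0$, and
we put $|w|=(w^*w)^{1/2}$. This is a norm on the line $L_\eta$, as it is
homogeneous and equals $1$ when $b$ is normalized at $x$. Clearly $|w^*w|=|w|^2$.
By \eqref{eq:trace} and \eqref{eq:theta},
\[
  |w^*|^2=y(bb^*)=x(b^*b)=|w|^2,\qquad
  |vw|^2=x(b^*a^*ab)=x(b^*b)\,y(a^*a)=|v|^2|w|^2 .
\]

\emph{The topology.} For $b\in\A_t$, the section $\hat b$ is nonzero precisely on the
open set $V_b=\{[t,x]:x(b^*b)>0\}$, and these sets cover $\G$. Let $a\in\A_s$, and
fix a point $[s,x_0]=[t,x_0]$ of $\O_s\cap V_b$. Choose $e\in E$ and $h\in\A_e$ with
$se=te$ and $x_0(h)\ne0$. For $\g=[s,x]=[t,x]$ near this point, $\hat a(\g)$ is a
multiple of $\hat b(\g)$. Evaluating both functions at $b^*h$, we find that the
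ratio is
\[
  \frac{x(b^*ha)}{x(b^*hb)}
  =\frac{x(b^*a)}{x(b^*b)}
\]
whenever the left denominator is nonzero; we use instead the evaluation at $b^*$,
which is always available and gives
\[
  \hat a(\g)=\frac{x(b^*a)}{x(b^*b)}\,\hat b(\g)
  =\frac{x(b^*ah)}{x(b^*b)\,x(h)}\,\hat b(\g).
\]
This ratio is continuous in $x$, because $b^*ah$ lies in
$\A_{t^*se}=\A_{t^*te}\subseteq\E$. As recalled in Section~\ref{sec:germs}, the
sections $\hat b|_{V_b}$ therefore make $L$ a locally trivial line bundle, and every
$\hat a$ is continuous. In these charts the product, the involution and the norm
are given by
\begin{gather*}
  \lambda\hat a(\g)\cdot\mu\hat b(\eta)=\lambda\mu\,\widehat{ab}(\g\eta),\qquad
  (\mu\hat b(\eta))^*=\bar\mu\,\widehat{b^*}(\eta\inv),\\
  |\mu\hat b([t,x])|=|\mu|\,x(b^*b)^{1/2},
\end{gather*}
so all three are continuous.
\end{proof}

\subsection{The representation theorem}

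Write $C_0(L_s)$ for the Banach space of continuous sections of $L$ over $\O_s$ that
vanish at infinity. These spaces carry the operations
$(\xi\zeta)(\g\eta)=\xi(\g)\zeta(\eta)$ and $\xi^*(\g\inv)=\xi(\g)^*$, where
$\g\in\O_s$ and $\eta\in\O_t$. For $s\le t$ we have $\O_s\subseteq\O_t$, and the
inclusion map is extension by zero.

\begin{theorem}[Buss and Exel]\label{thm:main}
Let $\A$ be a saturated semi-abelian Fell bundle over an inverse semigroup $S$. Let
$\G$ be the groupoid of germs of the canonical action of $S$ on the spectrum of
$C^*(\E)$, and let $L$ be the Fell line bundle over $\G$ defined above. Then
$\{C_0(L_s)\}_{s\in S}$ is a Fell bundle over $S$, and the Gelfand map
$a\mapsto\hat a$ is an isomorphism of Fell bundles
\[
  \A\cong\{C_0(L_s)\}_{s\in S}.
\]
In particular, the $\A_{ss^*}$-$\A_{s^*s}$-imprimitivity bimodule $\A_s$ is isomorphic
to the $C_0(\U_{ss^*})$-$C_0(\U_{s^*s})$-imprimitivity bimodule $C_0(L_s)$.
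\end{theorem}

\begin{proof}
By \eqref{eq:operations} and Lemma~\ref{lem:gelfand}, the Gelfand map is a linear
isometry from $\A_s$ into $C_0(L_s)$, and it preserves products and involutions.

Let $\xi\in C_0(L_s)$ have compact support contained in $V_b$, for some $b\in\A_s$.
Then $\xi([s,x])=x(f)\,\hat b([s,x])$ for some $f\in C_c(\U_{s^*s})\subseteq\A_{s^*s}$,
and so $\xi=\widehat{bf}$ by \eqref{eq:module}. The sets $V_b$ with $b\in\A_s$ cover
the locally compact Hausdorff space $\O_s$. By a partition of unity, such sections
$\xi$ span all the compactly supported sections. The range of our isometry is thus
dense, and being closed it is all of $C_0(L_s)$.

Now let $s\le t$, $a\in\A_s$ and $b=j_{t,s}(a)$. Then $|\hat b([t,x])|^2=x(b^*b)=x(a^*a)$,
so $\hat b$ vanishes outside $\O_s$. For $\g=[s,x]$, choose $h\in\A_{s^*s}$ with
$x(h)=1$. Since $bh=j_{s,s}(ah)=ah$, equation \eqref{eq:module} gives
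$\hat b(\g)=\hat a(\g)$. So the Gelfand map preserves inclusions too.

The Fell bundle axioms pass from $\A$ to $\{C_0(L_s)\}_{s\in S}$ through these
bijections. The last assertion follows because the module actions and inner
products are given by products and involutions.
\end{proof}

\begin{remark}
The objects just constructed are those of \cite{BE}. The action is defined there by
formula \eqref{eq:theta} with $c\in\E$, so the groupoid is the same. The line bundle
is made of triples $(a,s,x)$, two triples $(a,s,x)$ and $(a',s',x)$ being identified
if there are $e\in E$ and $h\in\A_e$ with $se=s'e$, $x(h)\neq0$ and $x(d^*d)=0$, where
$d=ah-a'h$. By \eqref{eq:module} and \eqref{eq:operations}, this says exactly that
$[s,x]=[s',x]$ and that $\hat a$ and $\widehat{a'}$ agree at this germ. The resulting
bijection preserves the operations and the sections $\hat a$. These sections
trivialize both bundles locally, so it is a homeomorphism.
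\end{remark}

\section{The reduced algebras}\label{sec:reduced}

We first recall the two definitions. Exel \cite[Sections~6--8]{ExelCartan} extends
each pure state $x$ of $C^*(\E)$ to a positive functional on the $*$-algebra
$\bigoplus_s\A_s$. If $e\le s$ is an idempotent with $x\in\U_e$, its value at
$a\in\A_s$ is $\lim_i x(ah_i)$, where $(h_i)$ is an approximate unit of $\A_e$. If
there is no such $e$, its value is zero. By Lemma~\ref{lem:extend}, this functional
is our extended character $x$. The algebra $\Cr(\A)$ is the Hausdorff completion of
$\bigoplus_s\A_s$ for the seminorm $\sup_x\|\rho_x(\cdot)\|$, where $\rho_x$ is the GNS
representation of $x$.

On the other side, let $C_c(L)$ be the span of the compactly supported continuous
sections of $L$ over open bisections, extended by zero. It acts by convolution on
the square summable sections of $L$ over the set $\G_x$ of arrows with source $x$.
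If $\pi_x$ denotes this representation, then $\Cr(L)=\Cr(\G,\Sigma)$ is the completion
of $C_c(L)$ for the norm $\sup_x\|\pi_x(\cdot)\|$. A section $\xi$ supported in a
bisection acts as a weighted partial shift, so $\|\pi_x(\xi)\|\le\|\xi\|_\infty$. We
may therefore regard $C_0(L_s)$ as a subspace of $\Cr(L)$.

\begin{theorem}[{\cite[Theorem~4.11]{BE}}]
The Gelfand map induces an isomorphism $\Cr(\A)\cong\Cr(L)$, which carries the closed
span of $\E$ onto $C_0(X)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, the Gelfand map defines a $*$-homomorphism
$\Psi\colon\bigoplus_s\A_s\to\Cr(L)$. The sets $\O_s$ cover $\G$, so a partition of
unity shows that its range contains $C_c(L)$. It suffices to prove that
$\pi_x\circ\Psi$ is equivalent to $\rho_x$ for each $x\in X$.

Let $\delta_x$ be the section over $\G_x$ with value $1$ at $x$ and $0$ elsewhere. For
$a\in\A_s$, the vector $\pi_x(\hat a)\delta_x$ is the restriction of $\hat a$ to $\G_x$.
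Hence $\delta_x$ is cyclic, and $\langle\delta_x,\pi_x(\hat a)\delta_x\rangle$ is the value
of $\hat a$ at the unit $x$. By the definition of germs, this unit lies in $\O_s$
exactly when $s$ is trivial at $x$. In that case, with $h\in H_s$ as in the proof of
Lemma~\ref{lem:extend}, the value is $\widehat{ah}(x)=x(ah)=x(a)$. Otherwise it is
$0=x(a)$. The uniqueness of the GNS representation gives the desired equivalence.
Finally, $\Psi(\A_e)=C_0(\U_e)$, and these ideals span a dense subspace of $C_0(X)$.
\end{proof}

\section{Concluding remarks}

Saturation was used at one place only, to find elements normalized at the points of
$\U_{s^*s}$. Commutativity, in contrast, is essential to the method, since it gives
both equalities in \eqref{eq:trace}. The argument therefore does not replace that
of \cite{BM} when the idempotent fibers are noncommutative.

The functions $x\mapsto x(a)$ need not be continuous. In the example of
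\cite[Proposition~5.3]{BE}, one of them is the indicator function of $[-1,0)$ on
$X=[-1,1]$. This is why we gave $L$ its topology by charts, and not by pointwise
convergence on $\A$. The identity \eqref{eq:trace} concerns only two points of $X$ at
a time, so the algebraic part of the proof is the same whether or not $\G$ is
Hausdorff.

\end{document}
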